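# A Square-Root Law for Online Smoothed Demand Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consumer with a battery must meet an unknown demand, buying energy at unknown prices and paying for every change in its purchasing rate. This is the base-demand case of online smoothed demand management (OSDM), and an online form of classical production smoothing. We determine its competitive ratio up to a constant factor. With prices in $[1,\theta]$, switching coefficient $\gamma$, and a horizon $T$ at least a fixed polynomial in $\theta+\gamma$, the optimal deterministic and randomized ratios are both of order

$$\min\Big\{\sqrt\theta+\gamma,\ \ \theta+\sqrt{\gamma\log(2+\gamma)},\ \ \sqrt{(\theta+\gamma)\log T}\Big\}.$$

The previous guarantee was linear in $\gamma$ and was reported to be optimal. At flat prices the ratio is $\Theta(\sqrt{\gamma\log\gamma})$. We also show that extra capacity can replace foresight. A battery $O(\log(\theta+\gamma))$ times larger than the offline one lowers the ratio to $\Theta(\min\{\theta,1+\gamma,\log T\})$. At flat prices, logarithmic oversizing is necessary and sufficient for a constant ratio. Both upper bounds extend to demands with deadlines when the flexible backlog is counted as part of the offline battery.

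## 1 Introduction

Large data centers change their power draw quickly, and operators increasingly use batteries to hide these changes from the grid [19, 20]. The same battery can move purchases to cheap hours. The two uses conflict: protection against a spike calls for a full battery, but a full battery cannot absorb a dip in demand.

Lechowicz, Christianson, Hajiesmaili, Wierman, and Shenoy [1] formalized this conflict as **online smoothed demand management (OSDM)**. The ratio they give for their algorithm PAAD grows like the square root of the price range, but linearly in the switching coefficient. They state lower bounds of the same form, including one for the case in which all demand is inflexible. Their analysis also requires the switching coefficient to be at most half the price range, which excludes flat tariffs. This leaves a basic question:

> *How much must an online battery controller lose because its purchases have to be smooth?*

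Even the best worst-case ratio may be too large to be useful. An operator who cannot obtain reliable forecasts can still install more storage, which raises a second question:

> *How much extra battery capacity makes up for not knowing the future?*

### 1.1 Contributions

Scale prices to lie in $[1,\theta]$, let $\gamma$ be the switching coefficient in these units, and put $\Gamma=\theta+\gamma$. In Sections 4 and 5 we show that the optimal ratio for OSDM with base demand is $\Theta(R^\star)$, where

$$R^\star=\min\Big\{\sqrt\theta+\gamma,\ \ \theta+\sqrt{\gamma\log(2+\gamma)},\ \ \sqrt{\Gamma\log T}\Big\}.\tag{1}$$

The result holds for all $\theta\ge1$ and $\gamma\ge0$, on horizons $T\ge\Gamma^8$ that exceed an absolute constant. In Section 6 we analyze larger online batteries. The table shows two regimes, with $T$ polynomial in $\Gamma$.

| Regime | Ratio in [1] | Optimal ratio | With $\Theta(\log\Gamma)$ times the capacity |
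|---|---|---|---|
| $\gamma=\theta/4$ | $\Theta(\theta)$ | $\Theta(\sqrt{\theta\log\theta})$ | $\Theta(\log\theta)$ |
| $\theta=1$ | not covered | $\Theta(\sqrt{\gamma\log\gamma})$ | $\Theta(1)$ |

In particular, the base-demand lower bound stated in [1] does not hold at these horizons (see Section 5).

The main technical result is an online smoothing procedure (Theorem 4.3). It stays inside a tube that is revealed one step at a time. Over $n$ steps, the variation of its slope is within a factor $O(\sqrt{n\log n})$ of the best possible, up to a small term proportional to the demand.

### 1.2 Related Work

**Applications of Smoothing with Storage.** Production planning with a cost for changing the production rate goes back to Hoffman and Jacobs [7]. Beckmann [8] and Sobel [9] treated random demand. Smoothing through a finite buffer also arises in video transmission, where the offline optimum is a taut string [10] and online methods use a lookahead window [11]. Lifshits and Setterqvist [12] study causal pursuit of a Brownian tube. Mansour and Patt-Shamir [13] use an enlarged buffer to control jitter online. We know of no earlier tight competitive analysis for the total variation of the rate under a buffer constraint.

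**Related Online Algorithms Problems.** Without switching costs, the optimal ratio for storage management is $\Theta(\sqrt\theta)$ [3, 4], as in the minimization form of online search [5]. Online conversion with switching costs [2] has one known demand and a ratio linear in $\gamma$. Bibbens et al. [6] obtain a square-root ratio for one known demand with a charge on the peak purchase. That charge is paid once, whereas switching costs recur.

Several of our ingredients have antecedents. The shadow batteries are cumulative-sum tests [17], and our rate estimate is updated by lazy projection, as in [14]. Starting from a polynomially small weight and growing it multiplicatively is in the spirit of [15, 16]. Price thresholds that depend on the state of charge appear in [4, 18].

## 2 Problem Formulation

### 2.1 OSDM with Base Demand

**Problem Statement.** In slot $t=1,\dots,T$, the operator sees a price $p_t\in[p_{\min},p_{\max}]$ and a demand $b_t\ge0$, and then buys $x_t\ge0$. The charge $s_t=s_{t-1}+x_t-b_t$ starts at $0$ and must remain in $[0,S]$. Energy cannot be sold or discarded. With $x_0=x_{T+1}=0$, the objective is

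$$\operatorname{cost}(x)=\sum_{t=1}^Tp_tx_t+\gamma\sum_{t=1}^{T+1}|x_t-x_{t-1}|.$$

This is OSDM-S of [1] with only base demand and no delivery costs. Delivery costs that do not depend on the charge, including the delivery switching cost of [1], are the same for every schedule. Adding them preserves our upper bounds for base demand.

We scale units so that $p_{\min}=1$, $p_{\max}=\theta$ and $S=1$.

**Definition 2.1 (Competitive ratio).** An algorithm is *$R$-competitive with additive factor $A$* if $\mathbb E[\mathrm{ALG}]\le R\cdot\mathrm{OPT}+A\Gamma$ on every instance of horizon $T$.

Our main upper bound has $A=O(1)$. For $\gamma\le\theta$, this is the same order as the additive term $p_{\max}S$ in [1]. Our lower bounds hold even for $A=T^{1/4}$.

### 2.2 Assumptions and Notation

The algorithm knows $\theta$, $\gamma$ and $T$. Upper bounds assume $T\ge\max\{4,\Gamma\}$. Lower bounds assume $T\ge\max\{T_0,\Gamma^8\}$ for an absolute constant $T_0$. All implied constants are absolute, and $\log$ has base 2.

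Write $\Delta x_t=x_t-x_{t-1}$ and $x(I)=\sum_{t\in I}x_t$. Let $B_t$ and $X_t$ be the cumulative demand and purchase, so feasibility means $B_t\le X_t\le B_t+1$.

For a finite nonnegative sequence preceded by a zero, let $U(x)=\sum_t(\Delta x_t)^+$ be its *total ascent*. This equals its total descent when a final zero is appended. Hence
$$\operatorname{cost}(x)=\sum_t p_tx_t+2\gamma U(x).$$
The functional $U$ is subadditive, and $\max_tx_t\le U(x)\le\sum_tx_t$. For an interval $E$, we write $U_E(x)$ for the total ascent of the restriction of $x$ to $E$.

A *witness* is a schedule $x^*$ that is feasible from some initial charge $X^*_0\in[0,1]$. We include that charge in $X_t^*$. Every witness satisfies

$$|b(I)-x^*(I)|\le1\quad\text{for every interval }I.\tag{2}$$

We prove all upper bounds against an arbitrary witness and write $C^*=\operatorname{cost}(x^*)$. Note that $B_T\le C^*+1$.

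## 3 Warmup and Preliminary Results

**A Threshold Rule.** The first term of (1) is attained by the known rule [3] that fills the battery when $p_t\le\sqrt\theta$ and otherwise buys as little as possible.

**Proposition 3.1.** *The threshold rule costs at most $O(\sqrt\theta+\gamma)\,C^*+O(\Gamma)$.*

The rule is linear in $\gamma$ because a battery that is kept full passes every fluctuation of the demand to the grid.

**Price Epochs.** To do better, we first separate prices from smoothing. Partition time online into *epochs*. A slot joins the current epoch if the epoch's total price stays at most $\gamma$, and otherwise it starts a new epoch. Thus each epoch $E$ either has $|E|\le p(E)\le\gamma$ or is a single slot of price above $\gamma$.

**Lemma 3.2.** *Every nonnegative sequence $x$ satisfies $\gamma\sum_EU_E(x)\le2\operatorname{cost}(x)$.*

Up to a constant factor, we may therefore charge the offline schedule for restarting from rate zero in every epoch. Both statements are proved in Appendix A.

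## 4 An Order-Optimal Competitive Algorithm

Our algorithm is called **S**hadow **B**atteries **A**nd **R**amping (SBAR). In each epoch it computes a smooth reference schedule that starts from a full battery, and it moves the real schedule gradually onto that reference.

### 4.1 The SBAR Algorithm

**Shadow Batteries.** Fix an epoch, number its slots $1,\dots,n$, and measure $B_t$ from its start. For every rate $\ell\ge0$ we simulate a battery that starts full and is fed at rate $\ell$:

$$H_0(\ell)=1,\qquad H_t(\ell)=\min\big\{B_t+1,\ \max\{B_t,\ H_{t-1}(\ell)+\ell\}\big\}.$$

Battery $\ell$ *runs short* at time $t$ if $H_{t-1}(\ell)+\ell<B_t$. Its *spill* is $w_t(\ell)=(H_{t-1}(\ell)+\ell-B_t-1)^+$.

The function $H_t(\ell)$ is continuous in $\ell$ and nondecreasing in both $\ell$ and $t$. The rates that neither run short nor spill at time $t$ therefore form a nonempty closed interval.

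**Definition 4.1 (Rate estimate).** Let $v_0=0$, and let $v_t$ be the point of this interval closest to $v_{t-1}$. Put $V_t=H_t(v_t)$.

**Algorithm.** The subroutine below follows the estimated rate and is pulled upward toward a target $G_t$. It ignores downward revisions of the target until the battery would overflow.

> **Algorithm 1: Track$(\tau)$**, for an integer $\tau\ge1$.
>
> Set $Y_0=Z_0=G_0=1$ and $\sigma_0=0$. In slot $t$, after computing $H_t$ and $v_t$:
>
> 1. Let $\hat\sigma_t=\sigma_{t-1}+\tau|\Delta v_t|$. If $\hat\sigma_t\le V_t-B_t$, set $\sigma_t=\hat\sigma_t$. Otherwise set $\sigma_t=0$ and call $t$ a *reset*.
> 2. Let $G_t=\max_{u\ge0}\{H_t(v_t+u)-\tau u\}-\sigma_t$.
> 3. Let $e_t=(G_{t-1}-Y_{t-1})^+/\tau$ and $\pi_t=2\tau|\Delta v_t|+|\Delta\sigma_t|$.
> 4. Let $Y'_t=Y_{t-1}+v_t+e_t+\pi_t$. If $Y'_t\le B_t+1$, set $Y_t=Y_t'$. Otherwise set $Y_t=G_t$ and call $t$ a *drop*.
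> 5. Output $Z_t=\max\{Z_{t-1},Y_t\}$.

> **Algorithm 2: SBAR$(\tau,L)$**, for $1\le L\le\tau$.
>
> Let $\varphi_0=0$ and $\varphi_j=\min\{1,\,2^{-L}(1+L/\tau)^{j-1}\}$ for $j\ge1$. When an epoch starts after slot $a$, start a fresh copy of Track$(\tau)$. In slot $a+j$ of the epoch, set
> $$P_j=X_a+\varphi_j\,(B_a+Z_j-X_a),\qquad X_{a+j}=\max\{B_{a+j},P_j\},$$
> where $B$ and $X$ are the global cumulative quantities.

Since $1+y\ge2^y$ on $[0,1]$, we have $\varphi_j=1$ for $j>\tau$. Each $H_t$ is piecewise linear with $O(t)$ pieces, so a slot takes $O(n)$ arithmetic operations.

### 4.2 Competitive Analysis

**Theorem 4.2.** *For all $\theta\ge1$ and $\gamma\ge0$, there is a deterministic online algorithm whose cost is at most $O(R^\star)\,C^*+O(\Gamma)$ against every witness.*

The algorithm is the threshold rule or one of two tunings of SBAR, according to which term of (1) is smallest. The analysis rests on the following guarantee for one epoch.

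**Theorem 4.3.** *The output of Track$(\tau)$ is nondecreasing and satisfies $B_t\le Z_t\le B_t+1$. With $z=\Delta Z$, every witness $x^*$ on the $n$ slots satisfies*

$$Z_t\ge X_t^*-4\tau U(x^*)\quad\text{for all }t,\qquad U(z)\le\frac{B_n}\tau+O\Big(\tau+\frac n\tau\log2\tau\Big)U(x^*).$$

### 4.3 Proof Overview

**Proof Sketch of Theorems 4.2 and 4.3.** A shadow battery that goes from full to short proves that every witness exceeded its rate. One that goes from empty to spilling proves the reverse. Hence $U(v)\le U(x^*)$.

The target $G_t$ keeps up with each rate $v_t+u$ to within $\tau u$, which gives the first inequality of Theorem 4.3. A drop costs at most one stop and restart. Before a drop, some battery $v+u$ must spill about $\tau u$. Once the slack $\sigma$ is taken into account, that battery spills only $O(un+\tau U(v))$ in total. Each of the $O(\log2\tau)$ dyadic scales of $u$ therefore causes about $n/\tau$ drops.

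Finally, the ramp $\varphi$ adds $O(\gamma L/\tau)$ to the cost of each unit bought. Emergency purchases total $O(1+\tau C^*/\gamma)$ units. Balancing these terms gives (1). The full proofs are in Appendix B. $\square$

## 5 Fundamental Limits

We state the lower bounds for an online battery of integer capacity $K\le T^{1/8}$ against an offline battery of capacity 1. The original problem has $K=1$.

**Theorem 5.1.** *Suppose that a randomized algorithm is $R$-competitive with additive factor at most $T^{1/4}$. Then:*

*(a) $R=\Omega(\Gamma^{1/(2K)})$;*

*(b) $R=\Omega(\min\{\theta,1+\gamma,\log T\})$;*

*(c) if $K=1$, then $R=\Omega(\min\{\theta,\gamma,\sqrt{\Gamma\log T}\})$;*

*(d) if $K=1$, then $R=\Omega(\sqrt{\gamma\log(2+\gamma)})$, even if every price equals 1.*

*In particular, $R=\Omega(R^\star)$ when $K=1$.*

For the last claim, consider which term attains the minimum in (c). If it is $\gamma$, combine (c) with (a). If it is $\theta$, combine (c) with (d). Otherwise (c) suffices.

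**Proof Sketch of Theorem 5.1.** For (a), the adversary issues unit demands under geometrically worsening conditions. For (b) and (c), it withdraws a cheap price whenever the algorithm ramps up quickly. For (d), a period of steady demand hides how much the offline schedule has stored. The adversary then reveals this amount through a sequence of pauses. If the algorithm leaves room to absorb a pause, it is hit by a burst. If it does not, it must stop and restart. The full proof is in Appendix C. $\square$

**Relation to the Earlier Lower Bound.** Without delivery costs, the base-demand lower bound in Section 5 of [1] equals $1/y$, where
$$(a-y)e^y=k,\qquad a=\frac{\theta+2\gamma/T}{\theta+2\gamma},\qquad k=\frac{\theta-1}{\theta+2\gamma}.$$
The inequality $e^y\le1/(1-y)$ gives $y\le(a-k)/(1-k)$. So the bound is at least $(1+2\gamma)/(1+2\gamma/T)$, which exceeds $\gamma$ when $T\ge2\gamma$.

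For $\gamma=\theta/4$, $T=\lceil\theta^9\rceil$ and large $\theta$, Theorem 4.2 is below this value. The construction in [1] uses arbitrarily long instances. At $\gamma=\theta/4$, our results show that the linear order is correct exactly when $\log T=\Omega(\theta)$.

**Flexible Demand.** General OSDM also has flexible demands, each of which we take to be delivered exactly once within its window. With equal batteries, these demands can force a linear ratio even on short horizons. The restriction to base demand in Theorem 4.2 is therefore necessary.

**Proposition 5.2.** *With flexible demand, no storage, $\gamma\ge1$ and $T=3\lceil\gamma\rceil$, every algorithm has ratio $\Omega(\min\{\theta,\gamma\})$.*

## 6 Trading Capacity for Foresight

Let $\Xi=\min\{\theta,1+\gamma,\log T\}$.

**Theorem 6.1.** *For every integer $m\ge1$, a deterministic online algorithm with capacity $K=18m+10$ has cost at most $O(\Gamma^{1/m}\,\Xi)\,C^*+O(K\Gamma\log T)$ against every witness for capacity 1.*

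Taking $m=\lceil\log2\Gamma\rceil$ gives ratio $O(\Xi)$. By Theorem 5.1(b), no capacity up to $T^{1/8}$ gives a better order. At flat prices $\Xi=1$, and Theorem 5.1(a) shows that a constant ratio requires $K=\Omega(\log\gamma)$.

**Algorithm.** Compute $v_t$ afresh in every epoch. Let $\rho=\Gamma^{1/m}$ and $L=\min\{\log T,2+\gamma\}$. For $-m\le i\le m$, let $\Lambda_i=\rho^{|i|}$ and $r_i=\min\{1,\Lambda_i/\gamma\}$, with $r_i=1$ if $\gamma=0$. The *depth* of the online battery is $d=9m+5-s_t$.

> **Algorithm 3: Band$(m)$.**
>
> Start in state $i=m$. In slot $t$, the $j$-th slot of its epoch:
>
> 1. If $i<0$, buy $x_t=(v_t-r_i)^+$.
> 2. If $i\ge0$, buy $x_t=v_t+q_t$, where $q_t=4r_i\,\psi\,\mathbf 1[p_t\le\max\{\Lambda_i,\gamma\}]$. Here $\psi=1$ if $Lr_i>1$, and otherwise $\psi=\min\{1,2^{-L}(1+Lr_i)^{j-1}\}$.
> 3. After the purchase, increase $i$ by one if $i<m$ and $d\ge9(i+1)$. Otherwise, decrease it by one if $i>-m$ and $d\le9(i-1)$.

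**Proof Sketch of Theorem 6.1.** In state $i$, the algorithm spends at scale $\Lambda_i$ to steer the charge toward the middle of the battery. If the charge still drifts outward by a full band, the witness must have incurred a cost of order $\Lambda_i$. This pays, up to the factor $\rho$, for the next state. The full proof is in Appendix D. $\square$

**Corollary 6.2.** *Consider OSDM with base and flexible demand and no delivery costs of either kind. Suppose that the flexible demands whose windows contain any one slot have total size at most $F$. Then Theorems 4.2 and 6.1 hold against the offline optimum with capacity $S$, when the online capacity and the additive term are measured in units of $S+F$.*

*Proof.* Serve every flexible demand on arrival, and let $B_t$ count all arrivals. The offline cumulative purchase lies in $[B_t-F,\,B_t+S]$. Adding an initial charge $F$ turns it into a witness for capacity $S+F$ with the same cost. $\square$

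## 7 Conclusion

For a battery serving inflexible demand, the switching coefficient enters the competitive ratio under a square root, as the price range does, up to a logarithmic factor that we determine. Logarithmic oversizing removes both polynomial losses.

We have not optimized constants, and we do not treat rate limits or delivery costs that depend on the charge. For intermediate capacities, our bounds determine the exponent of $\Gamma$ only as $\Theta(1/K)$. Its exact value is open.

# Appendix

## A Deferred Proofs from Section 3

**Proof of Proposition 3.1.** The lag $(X_t^*-X_t)^+$ starts at most 1 and is zero after every slot with $p_t\le\sqrt\theta$. In any other slot it grows by at most $x_t^*-x_t$, because $x_t>0$ implies $X_t=B_t\le X_t^*$. So the purchases in the expensive slots total at most $1+C^*/\sqrt\theta$. All purchases total at most $B_T+1\le C^*+2$. The cost is thus at most $\theta+\sqrt\theta\,C^*+(\sqrt\theta+2\gamma)(C^*+2)$. $\square$

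**Proof of Lemma 3.2.** We have $\sum_EU_E(x)\le U(x)+\sum_tx_t$, where $t$ ranges over the first slots of all epochs but the first. For such a slot, let $J$ consist of $t$ and the preceding epoch. Then $p(J)>\gamma$, and $x_t$ is at most $\min_Jx$ plus the ascents between slots of $J$. Also $\gamma\min_Jx\le\sum_{r\in J}p_rx_r$.

Each slot lies in at most two sets $J$, and each pair of consecutive slots lies in at most one. Summing gives $\gamma\sum_EU_E(x)\le2\sum_tp_tx_t+2\gamma U(x)$. $\square$

## B Deferred Proofs from Section 4

### B.1 The Rate Estimate

Call $t$ a *rise* if $v_t>v_{t-1}$ and a *fall* if $v_t<v_{t-1}$. Three facts follow from Definition 4.1.

- At time $t$, no battery $\ell\ge v_t$ runs short and no battery $\ell\le v_t$ spills. In particular, $V_t=H_{t-1}(v_t)+v_t$.
- At a rise, $V_t=B_t$ and every battery $\ell<v_t$ runs short.
- At a fall, $V_t=B_t+1$ and every battery $\ell>v_t$ spills.

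**Lemma B.1.** *Let $x^*$ be a witness.*

*(a) $U(v)\le U(x^*)$.*

*(b) Every interval $I$ satisfies $|I|\min_Iv-1\le b(I)\le|I|\max_Iv+1$.*

*(c) $H_t$ is concave on $[v_t,\infty)$.*

*(d) $H_t(\ell)\ge X_t^*$ whenever $\ell\ge\max_rx_r^*$.*

*Proof.* (a) The total ascent of a sequence is the integral over $\ell>0$ of its number of upcrossings of $\ell$. Fix $\ell>0$ that is not a value of $v$.

Suppose $v$ crosses $\ell$ upward at $t$. Battery $\ell$ runs short at $t$, and it was full at the preceding downcrossing, or at time 0 if there is none. Let $s<t$ be the last time it was full. It does not spill in $(s,t]$, so
$$B_s+1+\ell(t-s)\le H_{t-1}(\ell)+\ell<B_t.$$
By (2), $x_r^*>\ell$ for some $r\in(s,t]$. Symmetrically, after each upcrossing of $v$ and no later than the next downcrossing, there is a slot with $x_r^*<\ell$. So $x^*$ crosses $\ell$ upward at least as often as $v$ does.

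(b) Battery $\max_Iv$ never runs short on $I$, and battery $\min_Iv$ never spills on $I$.

(c) Use induction on $t$. At a fall, $H_t$ is constant on $[v_t,\infty)$. Otherwise $v_t\ge v_{t-1}$, and on that range $H_t(\ell)=\min\{B_t+1,H_{t-1}(\ell)+\ell\}$.

(d) This follows by induction, since $X_t^*\le\min\{B_t+1,X^*_{t-1}+\ell\}$. $\square$

Let $\mu=U(v)$. Then $v_t\le\mu$ and $\sum_t|\Delta v_t|\le2\mu$. The slack $\sigma$ increases by at most $\tau|\Delta v_t|$ in slot $t$. Hence

$$\sigma_t\le2\tau\mu,\qquad\sum_t\pi_t\le8\tau\mu.\tag{3}$$

**Lemma B.2 (Spill bound).** *For every $u>0$,*

$$\sum_{t:\ \hat\sigma_t\le\tau u}w_t(v_t+u)\le2un+2\tau\mu.$$

*Proof.* Call $t$ *counted* if $\hat\sigma_t\le\tau u$. Let $\lambda_t=H_t(v_t+u)-V_t\ge0$, so that $\lambda_0=0$. Battery $v_t+u$ does not run short at $t$, so

$$w_t(v_t+u)=\big[H_{t-1}(v_t+u)-H_{t-1}(v_t)\big]+u-\lambda_t.$$

If $t$ is not a fall, the bracket is at most $\lambda_{t-1}$ by Lemma B.1(c). If $t$ is a fall, then $\lambda_t=0$ and the bracket is at most $\lambda_{t-1}+J_t$, where $J_t=V_{t-1}-H_{t-1}(v_t)\ge0$. Put $J_t=0$ at all other times.

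In both cases $\lambda_{t-1}-\lambda_t+u\ge0$. These terms sum to at most $un$ over all $t$. It remains to show that $\sum_{t\text{ counted}}J_t\le un+2\tau\mu$.

Every rise is a reset, and every fall is preceded by a rise. Group the counted falls by the last reset $a$ strictly before them, and let $t$ be the last member of a group. Then $v$ is nonincreasing on $[a,t]$, and $\tau(v_a-v_t)=\hat\sigma_t\le\tau u$.

For $r\in(a,t]$ we have $V_r=V_{r-1}+v_r-J_r$. Battery $v_t$ does not spill in $(a,t]$, so $V_t\ge B_a+v_t(t-a)$. Therefore

$$\sum_{r\in(a,t]}J_r\le V_a-B_a+\sum_{r\in(a,t]}(v_r-v_t)\le\hat\sigma_a+u(t-a).$$

The intervals $(a,t]$ are disjoint. Since $\sigma$ returns to zero at each reset, the values $\hat\sigma_a$ sum to at most $\tau\sum_r|\Delta v_r|\le2\tau\mu$. $\square$

### B.2 Proof of Theorem 4.3

**Step 1: The target.** By monotonicity of $H_t$,

$$G_t\ge H_t(\ell)-\tau(\ell-v_t)^+-\sigma_t\quad\text{for all }\ell\ge0.\tag{4}$$

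Since $\sigma_t\le V_t-B_t$, we have $B_t\le G_t\le B_t+1$. Applying (4) to the rate that attains $G_{t-1}$ gives $G_t\ge G_{t-1}-\pi_t$. Hence

$$\sum_t(\Delta G_t)^+\le B_n+8\tau\mu.\tag{5}$$

**Step 2: Feasibility and lag.** We claim that

$$Y_t\ge H_t(\ell)-2\tau(\ell-v_t)^+-\sigma_t\quad\text{for all }\ell\ge0.\tag{6}$$

This holds at time 0, and by (4) it holds at every drop. At any other time it suffices to treat $\ell=v_t+u$ with $u\ge0$. Using (4) and (6) at time $t-1$, and $(\ell-v_{t-1})^+\le u+|\Delta v_t|$, we obtain

$$Y_{t-1}+e_t\ge\Big(1-\frac1\tau\Big)Y_{t-1}+\frac{G_{t-1}}\tau\ge H_{t-1}(\ell)-\sigma_{t-1}-(2\tau-1)(u+|\Delta v_t|).$$

Adding $v_t+\pi_t$ gives $Y_t\ge H_{t-1}(\ell)+\ell-2\tau u-\sigma_t$. Battery $\ell$ does not run short at $t$, so (6) follows.

Taking $\ell=v_t$ gives $Y_t\ge B_t$, and $Y_t\le B_t+1$ by construction. As $B$ is nondecreasing, $Z$ obeys the same bounds. Taking $\ell=\max_rx_r^*\le U(x^*)$ and using Lemma B.1 and (3) gives $Z_t\ge X_t^*-4\tau U(x^*)$.

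**Step 3: Reduction to drops.** Let $y_t=(\Delta Y_t)^+$. Then $z_t\le y_t$. If $z_t>0$, then $Z_t=Y_t$, and so $z_{t+1}=y_{t+1}$. Comparing descents gives $U(z)\le U(y)$.

We always have $y_{t+1}\le v_{t+1}+e_{t+1}+\pi_{t+1}$. There are two cases for slot $t$.

- If $t$ is not a drop, then $y_t\ge v_t+e_t$ and $e_{t+1}-e_t\le(\Delta G_t)^+/\tau$.
- If $t$ is a drop, let $\kappa_t=Y_t'-G_t$ be its size. Then $y_t\ge v_t-\min\{\mu,\kappa_t\}$ and $e_{t+1}=0$.

Since $e_1=0$, summing the ascents of $y$ and using (3) and (5) gives

$$U(z)\le\frac{B_n}\tau+O(\tau\mu)+\sum_{\text{drops }t}\min\{\mu,\kappa_t\}.\tag{7}$$

If $\mu=0$ we are done, so assume $\mu>0$.

**Step 4: A drop requires spill.** Fix a drop $t$, and let $s<t$ be the last time with $Y_s\le G_s$. Time 0 and all drops satisfy this inequality, so the intervals $(s,t]$ of different drops are disjoint. Let $u$ attain the maximum in $G_s$. For $r\in[s,t]$, let $\ell_r=\max\{v_s+u,v_{s+1},\dots,v_r\}$. With all sums over $r\in(s,t]$, put

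$$\Pi=\sum\pi_r,\qquad\eta=\sum|\Delta v_r|,\qquad W=\sum w_r(\ell_r),\qquad h=\tau u+\sigma_s+\tau\eta.$$

We have $Y_s+e_{s+1}\le G_s$, and $e_r=0$ for $s+1<r\le t$. So $Y_t'\le G_s+\sum v_r+\Pi$.

The rates $\ell_r$ are nondecreasing and satisfy $v_r\le\ell_r\le v_r+u+\eta$. Hence $H_r(\ell_r)\ge H_{r-1}(\ell_{r-1})+v_r-w_r(\ell_r)$. Also $H_s(\ell_s)=G_s+\tau u+\sigma_s$. Since $Y_t'>B_t+1$, we conclude that

$$0<Y_t'-H_t(\ell_t)\le W+\Pi-\tau u-\sigma_s.$$

By (4), $G_t\ge H_t(\ell_t)-\tau(u+\eta)-\sigma_t$. Moreover $\tau\eta+|\sigma_t-\sigma_s|\le\Pi$. Together these give

$$h\le W+2\Pi,\qquad\kappa_t\le W+2\Pi.$$

**Step 5: Summing over drops.** Drops with $W\le\Pi$ contribute at most $3\sum_r\pi_r=O(\tau\mu)$ to (7). Every other drop has $h\le3W$ and $\kappa_t\le3W$, so

$$\min\{\mu,\kappa_t\}\le\frac{3W\mu}{\max\{\mu,h\}}.\tag{8}$$

Suppose first that $h>4\tau\mu$. Since $\sigma_s+\tau\eta\le\tau\sum_{r\le t}|\Delta v_r|\le2\tau\mu$, we have $u>2\mu$. Thus $w_r(\ell_r)\le\ell_r\le u+\mu\le2u$. As $h\ge\tau u$, the right side of (8) is at most $6\mu(t-s)/\tau$. These drops contribute at most $6\mu n/\tau$.

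Assign each remaining drop to the least integer $j\ge0$ with $h\le2^j\mu$. Then $j\le\log\tau+3$, and the right side of (8) is at most $6\cdot2^{-j}W$. Put $u_j=2^j\mu/\tau$. Every $r\in(s,t]$ satisfies
$$\hat\sigma_r\le\sigma_s+\tau\eta\le\tau u_j\qquad\text{and}\qquad\ell_r\le v_r+u_j.$$
Spill is nondecreasing in the rate. So Lemma B.2 bounds the sum of $W$ over class $j$ by $2u_jn+2\tau\mu$, and class $j$ contributes at most

$$\frac{12\mu n}{\tau}+12\cdot2^{-j}\tau\mu.$$

Summing over $j$ and using $\mu\le U(x^*)$ completes the proof. $\square$

### B.3 Proof of Theorem 4.2

Consider SBAR$(\tau,L)$ in an epoch $E$ that starts after slot $a$. The restriction of $x^*$ to $E$ is a witness for that epoch. Let $D_j=B_a+Z_j-X_a$. This sequence is nondecreasing, with $0\le D_0\le1$. Thus $P_j=X_a+\varphi_jD_j$ is nondecreasing and at most $B_{a+j}+1$, so the schedule is feasible.

**Forced purchases.** Call slot $a+j$ *forced* if $B_{a+j}>P_j$, and let $f_E$ be the amount bought in the forced slots of $E$.

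In any slot, the lag $(X_t^*-X_t)^+$ grows by at most $x_t^*$. In a forced slot it grows by at most $x_t^*-x_t$. So the forced purchases in the first $\tau$ slots of $E$ are at most the lag on entry plus $\tau U_E(x^*)$.

Later slots have $\varphi_j=1$. By Theorem 4.3, they are not forced and have lag at most $4\tau U_E(x^*)$. Whatever the length of $E$, the sum of $f_E$ and the lag on exit is therefore at most the lag on entry plus $5\tau U_E(x^*)$. By Lemma 3.2,

$$\sum_Ef_E\le1+10\tau C^*/\gamma.\tag{9}$$

**Cost of an epoch.** Let $g=\Delta P$. If slot $a+j$ is not forced, then $x_{a+j}\le g_j$, and $x_{a+j+1}\ge g_{j+1}$ if the epoch continues. Comparing descents gives $U_E(x)\le f_E+U(g)$. Hence

$$\sum_{t\in E}p_tx_t+2\gamma U_E(x)\le2\Gamma f_E+(p(E)+2\gamma)\,U(g).\tag{10}$$

If $p(E)>\gamma$, then $E$ is a single slot, and the last term is at most $2\Gamma\,2^{-L}(D_0+b(E))$.

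Otherwise the last term is at most $3\gamma U(g)$. Write $g_j=\varphi_jz_j+k_j$, where $k_j=(\varphi_j-\varphi_{j-1})D_{j-1}$. Multiplying by the nondecreasing sequence $\varphi\le1$ enlarges no descent, so $U(\varphi z)\le U(z)$.

We have $k_1=2^{-L}D_0$. The sequence $(k_j)_{j\ge2}$ is nondecreasing before the step at which $\varphi$ reaches 1, and it is zero after that step. It is therefore unimodal, and its total ascent equals its maximum. For $j\ge2$ we have $k_j\le(L/\tau)\varphi_{j-1}D_{j-1}\le(L/\tau)\,x(E)$. Hence

$$U(g)\le U(z)+2^{-L}D_0+\frac L\tau\,x(E).$$

Now sum (10) over the epochs. Apply (9), Theorem 4.3 with $n\le\gamma$, Lemma 3.2, and $X_T\le C^*+2$. Writing $D_0^E$ for the value of $D_0$ in epoch $E$, we obtain

$$\operatorname{cost}(x)\le O\Big(\frac{\tau\Gamma}\gamma+\frac\gamma\tau(L+\log2\tau)\Big)C^*+O(\Gamma)+3\Gamma\,2^{-L}\Big(B_T+\sum_ED_0^E\Big).\tag{11}$$

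**Choice of parameters.** Proposition 3.1 gives the first term of (1).

For the third term, let $L=\log T$. If $\gamma<\sqrt{\Gamma L}$, Proposition 3.1 suffices. Otherwise take $\tau=\lceil\gamma\sqrt{L/\Gamma}\rceil$. Then $L\le\tau\le\gamma+1$, so $\log2\tau=O(L)$. The last term of (11) is at most $3B_T+3\Gamma$, and the ratio is $O(\sqrt{\Gamma L})$.

For the second term, Proposition 3.1 suffices if $\gamma<16$. Otherwise run SBAR as if all prices were 1, with $L=\log\gamma$ and $\tau=\lceil\sqrt{\gamma\log\gamma}\rceil$. Every epoch but the last has $\lfloor\gamma\rfloor>\tau$ slots, so it has $D_0^E\le x(E)$. Thus $\sum_ED_0^E\le B_T+2$.

Inequality (11), with $1+\gamma$ in place of $\Gamma$, now bounds the cost at unit prices by $O(\sqrt{\gamma\log\gamma})\,C^*+O(\gamma)$. The true prices add at most $\theta(C^*+2)$. $\square$

## C Deferred Proofs from Section 5

### C.1 Proof of Theorem 5.1

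The constraints and the cost are convex. As in [5], the expected purchases of a randomized algorithm therefore form a feasible deterministic algorithm whose cost is no larger. We consider deterministic algorithms only. A single huge demand shows that $R\ge1$, so in each part we may assume that the claimed bound exceeds any fixed constant.

Each adversary below plays rounds of length $O(\sqrt T)$ for as long as they fit, and then pads the instance with zero demand. We exhibit an offline schedule of cost at most $2\gamma+Q$, where each round contributes at least 1 to $Q$. We then show that the algorithm pays at least $R'Q$, where $R'\ge1$ has the claimed order. Since $Q=\Omega(\sqrt T)$ and $2\gamma+T^{1/4}\Gamma=O(T^{3/8})$, this forces $R\ge R'/2$.

**Part (a).** Let $J=2K$. A round consists of stages $0,1,2,\dots$. The only demand is one unit in the first slot of each stage $j\ge1$. The round ends after the first stage $j\ge1$ in which the algorithm buys at least $1/2$. This happens by stage $J$, since otherwise its charge would fall by more than $K$.

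The offline schedule buys one unit at a constant rate in each of the stages $0,\dots,j-1$. We use two versions of this round.

- Let $\rho=\theta^{1/J}\ge2$. Stage $i$ has $\lceil\gamma\rceil+1$ slots of price $\rho^i$. The offline cost is at most $2\rho^{j-1}+2$, and the algorithm pays at least $\rho^j/2$.
- Let $\rho=\lfloor\gamma^{1/J}\rfloor\ge2$, with all prices equal to 1. Stage 0 has $4K\rho^J$ slots, and stage $i\ge1$ has $\rho^{J-i}$ slots. The offline cost is at most $j+2\gamma\rho^{j-1-J}\le3\gamma\rho^{j-1-J}$. The algorithm's rate is at most $\rho^{-J}/4$ somewhere in stage 0, and at least $\rho^{j-J}/2$ somewhere in stage $j$. So it pays at least $\gamma\rho^{j-J}/2$.

Each version gives ratio $\Omega(\rho)$. Use the first if $\theta\ge\gamma$ and the second otherwise.

**Attempts.** Parts (b) and (c) share a construction. Let $\epsilon=T^{-1/4}$. Fix $1\le\alpha\le\min\{\theta,\gamma/2\}$ and an integer $1\le k\le\gamma$ with $\alpha k/\gamma\le(\ln T)/32$.

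An *attempt* has no demand. The adversary offers price $\theta$ until the algorithm buys at most $\epsilon$ in a slot. It then offers price 1 for up to $k$ slots. Let $x_j$ be the purchase in the $j$-th of these, and let $M_j=x_1+\dots+x_j$. The adversary *interrupts* the attempt after slot $j$ if
$$x_j>\epsilon+(\alpha/\gamma)M_j.$$

In an interrupted attempt, the ascents during the cheap slots cost at least $\alpha M_j$. So everything bought outside the cheap slots of uninterrupted attempts costs at least $\alpha$ per unit. In an uninterrupted attempt, $M_j\le(M_{j-1}+\epsilon)/(1-\alpha/\gamma)$, which gives

$$M_k\le k\epsilon\,e^{2\alpha k/\gamma}\le T^{-1/16}\le1/4.$$

Each round begins by repeating attempts until one is uninterrupted. Every interruption adds more than $\epsilon$ to the charge, and so does every waiting slot other than the last of its attempt. This phase therefore takes $O(kK/\epsilon)=O(\sqrt T)$ slots.

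**Part (b).** Take $\alpha=\min\{\theta,\gamma/2,(\ln T)/32\}$ and $k=\lfloor\gamma\rfloor$. After the uninterrupted attempt, end the round with a unit demand at price $\theta$. The offline schedule buys evenly over the cheap slots of that attempt and pays at most 5 per round. Over $N$ rounds the algorithm buys at least $N$ units, so it pays at least $3\alpha N/4$.

**Part (c).** Take $\alpha=\min\{\theta,\gamma/2,\sqrt{\Gamma\ln T}\}$ and $k=\lfloor\gamma\min\{1,(\ln T)/(32\alpha)\}\rfloor\ge1$. Look at the algorithm's charge after the uninterrupted attempt.

If the charge is below $3/4$, end the round with a unit demand at price $\theta$. The algorithm buys at least $1/4$ in that slot, having been at rate at most $\epsilon$ earlier in the round. It pays at least $\Gamma/4$. The offline cost is $1+2\gamma/k=O(1+\alpha/\ln T)$, so the ratio in this round is $\Omega(\alpha)$.

Otherwise, offer $\lceil\gamma\rceil$ more slots at price 1, and then end the round with a unit demand at price $\theta$. The offline cost is at most 3. At least $1/2$ unit of the observed charge was bought at a cost of at least $\alpha$ per unit. This includes any charge carried into the round, which is at most the purchase made at price $\theta$ in the last slot of the previous round.

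Each payment of the algorithm is counted in at most two rounds, so the overall ratio is $\Omega(\alpha)$.

**Part (d).** All prices are 1, and $\gamma$ is large. Let $n=\lceil\gamma^{3/4}\rceil$, $\alpha=\sqrt{\gamma\ln\gamma}$ and $u_0=n/\gamma$. Rescale energy so that both batteries have capacity $n$. A round begins with $n$ slots of demand 1. The adversary then sets $u=1$ and repeats the following.

1. Let $h=\lceil\alpha u\rceil+1$. If $u\le u_0$, or if the algorithm has at least $h$ free capacity, issue demand $n+1$ and end the round.
2. Otherwise play a *cycle*: $4h$ slots of demand 0, followed by $4h$ slots of demand 1. Then decrease $u$ by $4h/n$.

While $u>u_0$ we have $\alpha u\ge1$, and so $h\le3\alpha u$. A cycle thus multiplies $u$ by at least $1-12\alpha/n\ge1/2$. In particular $u$ stays positive, and a round has at most $3n+1$ slots.

Let $u$ now denote its final value. The offline schedule buys at rate $1+u$ in the first $n$ slots and at rate 1 afterward. It stores $un$ in the first $n$ slots and $(1-u)n$ during the pauses, and the final demand empties its battery. Apart from one initial ascent to rate 1, it pays at most $4n+2\gamma u\le6\gamma\max\{u,u_0\}$ per round.

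Suppose the round ends with $u>u_0$. The algorithm then buys at least $h+1\ge\alpha u+2$ in the last slot. Its rate was at most 2 in one of the first $n$ slots. So it pays at least $2\gamma\alpha u$, which is at least $\alpha/3$ times the offline cost.

Otherwise, the number of cycles is at least $\frac n{24\alpha}\ln\frac1{u_0}$. In every cycle but the last, the algorithm has less than $h$ free capacity both before and after the cycle. It therefore buys less than $h$ during the pause and more than $3h$ during the next $4h$ slots. Its rate rises from below $1/4$ to above $3/4$, at a cost of at least $\gamma$. In total it pays $\Omega(\gamma n\ln\gamma/\alpha)=\Omega(\alpha n)$, against an offline cost of at most $6n$. $\square$

### C.2 Proof of Proposition 5.2

By convexity we again take the algorithm to be deterministic. Let $n=\lceil\gamma\rceil$. A unit of flexible demand arrives in slot 1 with deadline $3n$, and the first $n$ prices are 1.

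If the algorithm serves less than half of the unit in these slots, set all later prices to $\theta$. The algorithm pays at least $\theta/2$, and the optimum pays at most 3.

Otherwise keep the price at 1, and let the base demand alternate $0,1/n,0,1/n,\dots$ for $2n$ slots. The optimum fills the gaps with the flexible demand and pays at most 4. The algorithm has at most $1/2$ left for the gaps. Its ascents therefore total at least $1/2$, and it pays at least $\gamma$.

Scaling the demands makes any additive term negligible. $\square$

## D Deferred Proofs from Section 6

We prove Theorem 6.1. A *stay* is a maximal interval during which Band$(m)$ uses one state. The *gain* over an interval $I$ is $x(I)-b(I)$.

**Feasibility.** Lemma B.1(b) gives $|v_t-b_t|\le1$, so the depth changes by at most 5 per slot. Each stay in state $i$ thus begins with $|d-9i|\le5$.

We have $L\ge2$ and $r_m=r_{-m}=1$. Hence $x_t\ge b_t$ in state $m$, and $x_t\le b_t$ in state $-m$. It follows that $|d|\le9m+5$, so the charge lies in $[0,K]$. The gain over a stay has absolute value at most 19. A stay that ends in a change of state moves the depth by at least 4 in the direction of that change.

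**A local budget.** Define

$$\beta_t=p_tx_t^*+\gamma\cdot\begin{cases}x_t^*+x_{t-1}^*+v_t+v_{t-1}&\text{if }t\text{ starts an epoch},\\|\Delta x_t^*|+|\Delta v_t|&\text{otherwise}.\end{cases}$$

By Lemmas 3.2 and B.1(a), $\sum_t\beta_t\le9C^*$. The same lemmas give
$$\operatorname{cost}(v)\le\sum_E(p(E)+2\gamma)U_E(x^*)\le7C^*.$$

**Lemma D.1.** *Let $I$ be an interval within a stay in state $i$, with $\beta(I)\le\Lambda_i$. If $i\ge0$, the gain over $I$ is at least $q(I)/2-3$. If $i<0$, it is at most 1.*

*Proof.* Suppose first that $\Lambda_i\ge\gamma$, so that $r_i=1$. For $i<0$ we have $x_t\le b_t$.

For $i\ge0$, let $k$ be the number of slots of $I$ with $p_t\le\Lambda_i$. Each of them has $q_t=4$ and gains at least 3. The other slots form at most $k+1$ runs, and the witness buys at most $\beta(I)/\Lambda_i\le1$ in them. By (2), their demand is at most $k+2$. The gain is therefore at least $2k-2=q(I)/2-2$.

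Now suppose that $\Lambda_i<\gamma$, and write $r=r_i$, so that $\beta(I)\le\gamma r$. Call the $j$-th slot of an epoch *ripe* if $j-1\ge1/r$. Each epoch has at most $2/r$ unripe slots. Let $k$ be the number of ripe slots in $I$. For $i\ge0$, each of them has $q_t=4r$.

If $I$ lies in one epoch, then $v$ varies by at most $r$ on $I$. For $i\ge0$, Lemma B.1(b) gives
$$b(I)\le v(I)+r|I|+1\le v(I)+rk+3.$$
For $i<0$, we have $x_t\le\min_Iv$, and the same lemma bounds the gain by 1.

If $I$ meets several epochs, each piece $I\cap E$ touches an epoch boundary inside $I$. The definition of $\beta$ then gives $\sum_E\max_{I\cap E}x^*\le r$ and $\max_Iv\le r$. For $i<0$, nothing is bought. For $i\ge0$, we get $x^*(I)\le2+rk$, and so $b(I)\le rk+3$ by (2).

In both cases with $i\ge0$, the gain is at least $q(I)-rk-3\ge q(I)/2-3$. $\square$

**Cost of a stay.** Fix a stay $A$ in a state $i\ge0$. Cut it greedily into blocks, closing a block as soon as its budget exceeds $\Lambda_i$. There are at most $\beta(A)/\Lambda_i$ closed blocks.

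Lemma D.1 applies to each closed block without its last slot, and to the remainder of the stay. A single slot gains at least $q_t-1$. Hence $19\ge q(A)/2-4\beta(A)/\Lambda_i-3$, which gives

$$\Lambda_i\,q(A)\le44\Lambda_i+8\beta(A).\tag{12}$$

If $Lr_i>1$, then $\gamma\le L\Lambda_i$. Each unit of $q$ then costs at most $3L\Lambda_i$, including switching.

Otherwise $L=\log T$ and $\Lambda_i=\gamma r_i$. The sequence $q$ vanishes on epochs with $p(E)>\gamma$. On every other piece $A\cap E$ it is nondecreasing, so it costs at most $3\gamma$ times its last value. That value is at most its first value plus $Lr_i\,q(A\cap E)$. The first value is at most $4r_i$ on the first piece of the stay, and at most $4/T$ on the later pieces.

In either case, (12) shows that $q$ costs $O(L)(\Lambda_i+\beta(A))$ on the stay, apart from terms that total at most $12\gamma$ over the horizon. In a stay with $i<0$, subtracting $r_i$ adds at most $2\gamma r_i\le2\Lambda_i$ to the cost of $v$. By subadditivity,

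$$\operatorname{cost}(x)\le O(L)\Big(C^*+\sum_{\text{stays}}\Lambda_i\Big)+12\gamma.\tag{13}$$

**Counting stays.** Call a change of state *outward* if it increases $|i|$. Consider a stay in state $i$ that ends with an outward change other than $0\to-1$. Its gain is at most $-4$ if $i\ge0$, and at least 4 if $i<0$. By Lemma D.1, its budget exceeds $\Lambda_i$. A stay that ends with $0\to-1$ buys at least 4 units, so there are at most $B_T+K$ such stays.

Between any two adjacent states, the inward changes outnumber the outward changes by at most one. Adjacent values of $\Lambda$ differ by the factor $\rho$. Therefore

$$\sum_{\text{stays}}\Lambda_i\le(2m+1)\Gamma+2\rho\,(9C^*+B_T+K)=O(\rho\,C^*+K\Gamma).\tag{14}$$

Together, (13) and (14) give cost $O(L\rho)\,C^*+O(KL\Gamma)$. This proves the theorem unless $\theta$ is the smallest term of $\Xi$.

In that case, run Band$(m)$ with the whole horizon as one epoch and with $q_t=4r_i$ in every state $i\ge0$. Feasibility and the bound $\sum_t\beta_t\le9C^*$ still hold. So does Lemma D.1, since its proof now needs only the cases with one epoch and no skipped slots. Hence (14) holds as well.

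The switching cost is at most $2\gamma U(v)+8\sum_{\text{stays}}\Lambda_i$, and the energy costs at most $\theta(B_T+K)$. The total is $O(\theta+\rho)\,C^*+O(K\Gamma)$, which completes the proof. $\square$
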